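\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title[Explicit free products in integral group rings]{Explicit free products in the unit group of the integral group ring of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and let $h\in G$ be a non-central element of prime order $p$. We give an explicit unit $w\in\U(\Z G)$ such that $\langle h,w\rangle\cong C_p\star C_\infty$ and $\langle h,whw^{-1}\rangle\cong C_p\star C_p$. A construction of the same kind yields amalgamated products for every non-normal cyclic subgroup. For nilpotent $G$, Janssens, Jespers and Temmerman obtained $C_p\star C_p$ from any pair of opposite Bovdi units. We show that their theorem fails for a metabelian group of order $56$, and that the conjecture of Janssens, Temmerman and Thilmany on shifted bicyclic maps fails for $S_4$. For subgroups of prime order $p$ in solvable groups we prove that conjecture when $p\leq 3$ or $p$ is large, and for the other $p$ when $|G|$ avoids finitely many primes.
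\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the unit group $\U(\Z G)$ of a finite group $G$ rests on a few generic constructions, that is, formulas which produce units directly from elements of $G$. A basic example is the bicyclic unit $b(g,\tilde h)=1+(1-h)g\tilde h$, where $\tilde h$ is the sum of the elements of $\langle h\rangle$. Hartley and Pickel \cite{HP} determined when $\U(\Z G)$ has a non-abelian free subgroup. Marciniak and Sehgal \cite{MS97} then gave explicit generators: a non-trivial bicyclic unit $b$ and its image $b^*$ under the classical involution.

For free products with a finite factor, the existence question was settled by Gon\c{c}alves and Passman \cite{GP}. For a prime $p$, the group $C_p\star C_\infty$ embeds in $\U(\Z G)$ exactly when $G$ has a non-central element of order $p$. Their proof gives no formula for the generator of infinite order, and Janssens, Jespers and Temmerman \cite{JJT} posed the problem of finding a generic construction. They worked with the units
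$$b_k(g,\tilde h)=h^k+(1-h)g\tilde h\quad\text{and}\quad b_k(\tilde h,g)=h^k+\tilde hg(1-h)$$
of Bovdi \cite{Bov}, also called shifted bicyclic units. (The pair of units proposed in \cite{Bov} itself generates an abelian-by-finite group, see \cite[Section 3]{JJT}.) The main result of \cite{JJT} states that if $G$ is \emph{nilpotent}, $o(h)=p$, $g\notin N_G(\langle h\rangle)$ and $1\leq k,l<p$, then
\begin{equation}\label{eq:JJT}
\langle b_k(g,\tilde h),b_l(g,\tilde h)^*\rangle\cong C_p\star C_p\cong\langle b_k(g,\tilde h),b_l(\tilde h,g^{-1})\rangle .
\end{equation}
Marciniak and Sehgal \cite{MS23} generalised the case $k=l=1$ by a geometric argument; see also \cite{Rac} for related work. More recently, Janssens, Temmerman and Thilmany \cite{JTT} proved, for arbitrary finite $G$, that the free partners of a shifted bicyclic unit of prime order are dense in the group generated by the bicyclic units. This is again an existence result. They also conjectured \cite[Conjecture 6.7]{JTT} that the images of two opposite shifted bicyclic maps always generate their free product amalgamated along their intersection. For a cyclic subgroup $\langle h\rangle$ these images are $\langle b_1(g,\tilde h)\rangle$ and $\langle b_1(\tilde h,g^{-1})\rangle$.

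In this paper we solve the construction problem for all finite groups. If $o(h)=p$ and $b=b(g,\tilde h)\neq1$, then for every $m\geq |G|^3$ the unit $w=b^{-1}(b^*)^mb$ satisfies
$$\langle h,w\rangle\cong C_p\star C_\infty\quad\text{and}\quad\langle h,whw^{-1}\rangle\cong C_p\star C_p .$$
For solvable groups $m\geq p^2$ suffices. These are special cases of our main result, Theorem~\ref{thm:main}, in which $h$ has arbitrary order and $g$ is any element outside $N_G(\langle h\rangle)$. A second formula covers the case where $\langle h\rangle$ is normal, so that every non-central element of prime order is dealt with. Playing ping-pong with a large power of a unipotent element is a familiar method \cite{Pas,GP,JTT}, and the positivity of $(b-1)^*(b-1)$ is already used in \cite{MS97}. The new point is a choice of units for which positivity supplies all the transversality that ping-pong needs, in any dimension.

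Some change of the generators in \eqref{eq:JJT} is unavoidable. In Section~\ref{sec:rel} we show that \eqref{eq:JJT} is false for the affine group of $\F_8$, and that the conjecture of \cite{JTT} is false for a cyclic subgroup of order $4$ in $S_4$. These examples do not cover the case where $o(h)$ is prime and $k=l=1$. In Section~\ref{sec:solv} we prove \eqref{eq:JJT} in this case for solvable groups, apart from a finite set of possible exceptional pairs of primes. We do not know whether exceptions exist, and we do not settle this case for non-solvable groups.

Throughout, $G$ is a finite group, $g,h\in G$ and $n=o(h)$. We put
$$H=\langle h\rangle,\qquad e=\tfrac1n\tilde h,\qquad K=gHg^{-1},\qquad \Gamma=\langle H,K\rangle .$$
The classical involution $*$ is extended conjugate-linearly to $\C G$, so it is the adjoint in every unitary representation. Representations are finite-dimensional, and inner products are linear in the first variable. We write $C_r$ for a cyclic group of order $r\leq\infty$, and $A\star_CB$ for an amalgamated free product.

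\section{Preliminaries}

We use two standard facts on free products (see \cite[Chapter IV]{LS}). First, every element of $A\star_CB$ is conjugate to an element of a factor or to a \emph{cyclically reduced word} $b_1a_1\cdots b_ra_r$, with $r\geq1$, $a_i\in A\setminus C$ and $b_i\in B\setminus C$. So a homomorphism that is injective on both factors and kills no such word is injective. Second, $C_n\star C_n$ is finitely generated and residually finite, hence not isomorphic to a proper quotient of itself.

For $\alpha\in\Z G$ let $u=h+(1-h)\alpha\tilde h$ and $v=h+\tilde h\alpha^*(1-h)$. Since $h\tilde h=\tilde h=\tilde hh$, we have
\begin{equation}\label{eq:powers}
u^j=h^j+(1-h^j)\alpha\tilde h,\qquad v^j=h^j+\tilde h\alpha^*(1-h^j)\qquad(j\in\Z).
\end{equation}
Thus $u$ and $v$ are units of order $n$, and $v=(u^*)^{-1}$. For $\alpha=g$ they are $b_1(g,\tilde h)$ and $b_1(\tilde h,g^{-1})$.

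The first lemma allows us to work with representations of $\Gamma$ instead of $G$.

\begin{lemma}\label{lem:model}
Let $W$ be a unitary representation of $\Gamma$ whose $K$-fixed vectors are the multiples of a unit vector $\xi$. In the induced representation of $G$, consider the orthogonal sum $V_W=\C g^{-1}\xi\oplus(1-e)W$ and write $(t,y)$ for $tg^{-1}\xi+y$. If $\beta\in\C H$ has augmentation zero, then
$$h\,(t,y)=(t,hy),\qquad \beta g\tilde h\,(t,y)=(0,nt\beta\xi),\qquad \tilde hg^{-1}\beta\,(t,y)=(n\langle\beta y,\xi\rangle,0).$$
\end{lemma}

\begin{proof}
The vector $g^{-1}\xi$ is fixed by $H$, and $\tilde h$ kills $(1-e)W$. This gives the orthogonality and the first two formulas. For the third, note that $\tilde hg^{-1}=g^{-1}(g\tilde hg^{-1})$ and that $g\tilde hg^{-1}$ acts on $W$ as $n$ times the orthogonal projection onto $\C\xi$.
\end{proof}

For such a pair $(W,\xi)$ we put $\eta_i=\langle h^i\xi,\xi\rangle$. Solvable groups have a good supply of these pairs.

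\begin{lemma}\label{lem:solv}
Suppose that $n=p$ is prime, $H\neq K$ and $\Gamma$ is solvable. Then one of the following holds.
\begin{enumerate}
\item[(a)] For every primitive $p$-th root of unity $\zeta$, there is a linear character of $\Gamma$ that is trivial on $K$ and sends $h$ to $\zeta$.
\item[(b)] There are a prime divisor $\ell\neq p$ of $|\Gamma|$ and a field $F=\F_\ell(\theta)$, with $R=\langle\theta\rangle\leq F^\times$ of order $p$, that have the following property. Fix a non-trivial additive character $\lambda$ of $F$ and put $\eta(z)=\frac1p\sum_{r\in R}\lambda(rz)$. For every $s\in F^\times$ there is a pair $(W,\xi)$ as in Lemma~\ref{lem:model} with $\eta_i=\eta(s(1-\theta^i))$ for all $i$.
\end{enumerate}
In both cases one of these representations has $\re\eta_1<0$.
\end{lemma}

\begin{proof}
The group $\Gamma/\Gamma'$ is elementary abelian of order $p$ or $p^2$. If the order is $p^2$, then (a) holds. Otherwise $\Gamma'\neq1$, and we choose a chief factor $\Gamma'/M$ of $\Gamma$. It is an elementary abelian $\ell$-group. The group $\Gamma/M$ is non-abelian and has cyclic abelianisation. Hence $\ell\neq p$, and $\Gamma/\Gamma'$ acts non-trivially and irreducibly on $\Gamma'/M$. So $\Gamma/M$ is the group of the maps $z\mapsto rz+a$, with $r\in R$ and $a\in F$, for $F$ and $R$ as in (b).

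The images of $H$ and $K$ generate this group, so they are the stabilisers of two distinct points. After an affine change of coordinates and a suitable choice of the generator $\theta$, the group $K$ fixes $0$ and $h^{-1}$ acts as $z\mapsto\theta(z-1)+1$. Let $\Gamma$ act on functions on $F$ by $(\gamma f)(z)=f(\gamma^{-1}z)$. The functions $\lambda_r(z)=\lambda(rsz)$, for $r\in R$, are orthonormal for the uniform probability measure and span a subrepresentation $W$. They are permuted regularly by $K$, so we may take $\xi=p^{-1/2}\sum_r\lambda_r$. The formula for $\eta_i$ follows from $h^i\lambda_r=\lambda(rs(1-\theta^i))\lambda_{r\theta^i}$.

The last assertion holds because the primitive $p$-th roots of unity sum to $-1$, and $\sum_{z\neq0}\eta(z)=-1$.
\end{proof}

The final lemma is needed only in Section~\ref{sec:solv}. Let $E(R)$ denote the number of solutions of $r_1+r_2=r_3+r_4$ in $R$.

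\begin{lemma}\label{lem:energy}
There is an absolute constant $c_0$ with the following property. If $F$ and $R$ are as in Lemma~\ref{lem:solv}(b), $p>c_0$ and $E(R)\geq p^3/256$, then $|F|\leq c_0p$.
\end{lemma}

\begin{proof}
By the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}, there is $A\subseteq R$ with $|A|\geq p/c_1$ and $|A+A|\leq c_1|A|$, where $c_1$ is an absolute constant. Also $|AA|\leq p\leq c_1|A|$.

We apply the sum-product theorem in the form of \cite[Theorem 2.55]{TV}, which refines \cite[Theorem 4.3]{BKT}. It states that if a finite subset $A$ of a field satisfies $|A+A|,|AA|\leq c_1|A|$, then there is $c_2$, depending only on $c_1$, such that either $|A|\leq c_2$, or $A\subseteq aF_0\cup X$ for a subfield $F_0$ with $|F_0|\leq c_2|A|$, a non-zero element $a$ and a set $X$ with $|X|\leq c_2$.

If $p>c_1(c_2+1)$, the second alternative holds and $aF_0$ contains two distinct elements of $A$. Their quotient lies in $F_0$ and generates $R$, because $p$ is prime. Hence $F_0=F$.
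\end{proof}

\section{Relations between Bovdi units}\label{sec:rel}

In this section we give two counterexamples. The first shows that nilpotency cannot be removed from \eqref{eq:JJT}. Its smallest instance has $p=7$ and $|G|=56$.

\begin{proposition}\label{prop:affine}
Let $p=2^f-1\geq7$ be prime and let $G$ be the affine group of the line over $\F_{2^f}$. Let $h\in G$ have order $p$ and let $g\notin H=N_G(H)$. Then
$$\langle b_{p-1}(g,\tilde h),b_1(g,\tilde h)^*\rangle=\langle b_{p-1}(g,\tilde h),b_1(\tilde h,g^{-1})\rangle\not\cong C_p\star C_p .$$
\end{proposition}

\begin{proof}
The group $G$ is sharply $2$-transitive with point stabiliser $H$. Therefore
\begin{equation}\label{eq:const}
\tilde h\,g^{-1}h^ig\,\tilde h=\sum_{\gamma\in G\setminus H}\gamma\qquad\text{whenever }p\nmid i .
\end{equation}
Put $u=h-(1-h)hg\tilde h$ and $v=b_1(\tilde h,g^{-1})$. By \eqref{eq:powers}, $u^{-1}=b_{p-1}(g,\tilde h)$ and $v^{-1}=b_1(g,\tilde h)^*$. Moreover $u^jv^{-j}=(1+X_j)(1+Y_j)$, where
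$$X_j=-(1-h^j)hg\tilde h,\qquad Y_j=\tilde hg^{-1}(1-h^{-j}).$$
Clearly $X_iX_j=Y_iY_j=0$. For $i,j\in\{2,4\}$ we also have
$$Y_jX_i=-\tilde hg^{-1}\bigl(h-h^{1+i}-h^{1-j}+h^{1+i-j}\bigr)g\tilde h=0 ,$$
by \eqref{eq:const}, since all four exponents lie in $\{\pm1,\pm3,5\}$. So every product of three of the elements $X_2,X_4,Y_2,Y_4$ is zero, and $\langle u^2v^{-2},u^4v^{-4}\rangle$ is nilpotent. In the free product $\langle u\rangle\star\langle v\rangle$, these two elements generate a free group of rank $2$. Hence $\langle u,v\rangle$ is a proper quotient of $C_p\star C_p$.
\end{proof}

The second example has $k=l=1$.

\begin{proposition}\label{prop:S4}
Let $G=S_4$, $h=(1\,2\,3\,4)$ and $\alpha\in\Z G$, and let $u,v$ be as in \eqref{eq:powers}. Put $a=(uv)^2$ and $s=uv^{-1}$. Then $a$ commutes with $sas^{-1}$. In particular, $\langle u,u^*\rangle=\langle u,v\rangle\not\cong C_4\star C_4$.
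\end{proposition}

\begin{proof}
We check the relation in each irreducible representation. In those of degree at most $2$, the element $h^2$ acts trivially. Then so do $u^2$ and $v^2$, and $a$ acts as $s^2$. In the standard representation $\tilde h$ acts as zero, so $u$ and $v$ both act as $h$.

There remains the representation by rotations of $\mathbb R^3$, in which $h$ is a quarter turn about a unit vector $e_0$. Put $\epsilon=(1-h)\alpha\tilde he_0$. Both $u$ and $v$ act as $h$ if $\epsilon=0$, so assume $\epsilon\neq0$. We have $ue_0=e_0+\epsilon$ and $ve_0=e_0$. For $z\perp e_0$ we have $uz=hz$ and
$$vz=hz+\langle z,(1-h^{-1})\alpha\tilde he_0\rangle e_0=hz+\langle z,h\epsilon\rangle e_0 .$$
In coordinates with respect to $e_0,\epsilon,h\epsilon$, and with $\mu=\|\epsilon\|^2$, this reads
$$u(t,z_1,z_2)=(t,\,t-z_2,\,z_1),\qquad v(t,z_1,z_2)=(t+\mu z_2,\,-z_2,\,z_1).$$
It follows that
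$$a(t,z_1,z_2)=(t,\,z_1-\mu z_2,\,z_2),\qquad s(t,z_1,z_2)=(t+\mu z_1,\,t+(1+\mu)z_1,\,z_2).$$
So $a$ acts trivially on the plane $z_2=0$ and on the quotient by this plane. As $s$ preserves the plane, the same is true of $sas^{-1}$. Any two such maps commute.

In $\langle u\rangle\star\langle v\rangle$ the relation does not hold: the reduced form of $a\cdot sas^{-1}$ begins with $uv$, and that of $sas^{-1}\cdot a$ begins with $uv^{-1}$.
\end{proof}

Take $\alpha=g=(1\,2)$. Then $H\cap K=1$. Also $\langle u\rangle\cap\langle v\rangle=1$, because $(1-e)(u^2-v^2)=(1-h^2)g\tilde h\neq0$. Hence the conjecture of \cite{JTT} is false, even for a cyclic subgroup that embeds in an adjoint simple quotient of the unit group of $\mathbb QG$.

\section{Free products of Bovdi units in solvable groups}\label{sec:solv}

In this section we keep the original generators and take $o(h)$ prime and $k=l=1$. For nilpotent groups $\Gamma$ is a $p$-group, so the next theorem contains this case of \eqref{eq:JJT}. The part of the proof dealing with case (a) of Lemma~\ref{lem:solv} is a $2\times2$ ping-pong argument of the known kind \cite{JJT}; the new part is case (b).

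\begin{theorem}\label{thm:solv}
There is a finite set $\mathcal E$ of pairs of primes $(p,\ell)$, with $p\geq5$ and $\ell\neq p$, for which the following holds. Suppose that $o(h)=p$ is prime, $g\notin N_G(H)$ and $\Gamma$ is solvable. If no prime divisor $\ell$ of $|\Gamma|$ has $(p,\ell)\in\mathcal E$, then
$$\langle b_1(g,\tilde h),b_1(g,\tilde h)^*\rangle=\langle b_1(g,\tilde h),b_1(\tilde h,g^{-1})\rangle\cong C_p\star C_p .$$
In particular, this holds for all solvable groups if $p\leq3$ or if $p$ is sufficiently large.
\end{theorem}

\begin{proof}
Let $u,v$ be as in \eqref{eq:powers} with $\alpha=g$. The indices $i,j$ below are non-zero modulo $p$. For $(W,\xi)$ as in Lemma~\ref{lem:model}, put
$$\delta_i=\|(1-h^i)\xi\|=\sqrt{2-2\re\eta_i},\qquad D_{ij}=\langle(1-h^j)(1-h^i)\xi,\xi\rangle=1-\eta_i-\eta_j+\eta_{i+j}.$$
By that lemma, $v^ju^i(t,y)=(t',y')$ with
$$t'=(1+p^2D_{ij})t+p\langle(1-h^j)h^iy,\xi\rangle,\qquad \|y'\|\leq\|y\|+p\delta_i|t| .$$
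Suppose that
\begin{equation}\label{eq:crit}
\delta_i>0\quad\text{and}\quad|1+p^2D_{ij}|\geq1+p(\delta_i+\delta_j)\qquad\text{for all }i,j.
\end{equation}
Then $\|y\|\leq|t|$ implies $|t'|\geq(1+p\delta_i)|t|\geq\|y'\|$. So no cyclically reduced word in $u$ and $v$ fixes $(1,0)$, and $\langle u,v\rangle\cong C_p\star C_p$. It remains to find $(W,\xi)$ satisfying \eqref{eq:crit}.

In case (a) of Lemma~\ref{lem:solv} we have $|D_{ij}|=\delta_i\delta_j$ and $p\delta_i\geq2p\sin(\pi/p)\geq4$. Hence $(p\delta_i-1)(p\delta_j-1)\geq3$, which gives \eqref{eq:crit}.

In case (b) we look for $s\in F^\times$ such that
\begin{equation}\label{eq:acute}
p\re D_{ij}>\delta_i+\delta_j\qquad\text{for all }i,j .
\end{equation}
This implies \eqref{eq:crit}, since $D_{i,-i}=\delta_i^2$.

First let $p\leq3$. Choose $s$ with $\nu=1-\re\eta_1>1$. Then $\delta_i=\sqrt{2\nu}$ and $p\re D_{ij}\geq3\nu>2\sqrt{2\nu}$.

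Next let $p>16\max(c_0,1)$. It is enough to find $s$ with $|\eta(s(1-\theta^i))|\leq\frac14$ for all $i$, because then $p\re D_{ij}\geq p/4>4\geq\delta_i+\delta_j$. Orthogonality of characters gives
$$\sum_{z\in F}|\eta(z)|^2=\frac{|F|}{p},\qquad\sum_{z\in F}|\eta(z)|^4=\frac{|F|\,E(R)}{p^4}.$$
If $E(R)<p^3/256$, then fewer than $|F|/p$ elements $z$ satisfy $|\eta(z)|>\frac14$. As there are only $p-1$ values of $i$, a suitable $s$ exists, and it is non-zero because $\eta(0)=1$. If $E(R)\geq p^3/256$, then $|F|\leq c_0p$ by Lemma~\ref{lem:energy}. Since $\eta$ is constant on the cosets of $R$, we get $|\eta(z)|^2\leq|F|/p^2\leq\frac1{16}$ for all $z\neq0$. So every $s\neq0$ is suitable.

Finally, fix one of the finitely many remaining primes $p$. Let $\mathbb T$ be the torus of all $(f_k)_{k\in\Z/p\Z}$ with $|f_k|=1$ and $\prod_kf_k=1$. Each $s\in F$ gives a point $f_k=\lambda(s\theta^k)$ of $\mathbb T$, and $\eta_i=\frac1p\sum_kf_k\overline{f_{k+i}}$. Through this formula, \eqref{eq:acute} defines an open subset $O$ of $\mathbb T$ that does not contain the identity. It contains $(1,-1,\dots,-1)$, where $\eta_i=1-4/p$, $p\re D_{ij}\geq4$ and $\delta_i=\sqrt{8/p}<2$.

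A non-trivial character of $\mathbb T$ has the form $\prod_kf_k^{a_k}$, with integers $a_0,\dots,a_{p-1}$ not all equal. Its mean over $s\in F$ is zero unless $\sum_ka_k\theta^k=0$. In that case $\ell$ divides the resultant of $\sum_ka_kX^k$ and the $p$-th cyclotomic polynomial, which is a non-zero integer. By Weyl's criterion our points become equidistributed in $\mathbb T$ as $\ell\to\infty$, whatever the choices of $\theta$ and $\lambda$. So one of them lies in $O$ for all but finitely many $\ell$. We put the remaining pairs $(p,\ell)$ in $\mathcal E$.
\end{proof}

\section{Free products for arbitrary finite groups}

In this section we prove the main result. The obstacle in Proposition~\ref{prop:S4} is that $(1-h)^2$ can map a vector to an orthogonal one. We now choose the generators so that only single factors $1-h^j$ have to be controlled, and these have non-negative real part. Let $\Phi_d$ denote the $d$-th cyclotomic polynomial.

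\begin{proposition}\label{prop:key}
Let $d>1$ be a divisor of $n$ and put $C=\langle h^d\rangle$. Let $x\in\C G$ satisfy $xh=x$ and $\Phi_d(h)x=0$. Let $V$ be a subspace of a unitary representation of $G$ that is invariant under $h$, $x$ and $x^*$, with $xV\neq0$. Let $\sigma$ be the smallest non-zero eigenvalue of $x^*x$ on $V$. If $m\sigma\geq d^4/4$, then $u=(1+x)h(1-x)$ and $w=1+mx^*$ satisfy
$$\langle u,w\rangle=\langle u\rangle\star_C(C\times\langle w\rangle)\cong H\star_C(C\times C_\infty).$$
\end{proposition}

\begin{proof}
The hypotheses give $xe=x$, $ex=0$, $x^2=0$ and $h^dx=x$. Hence $C$ commutes with $x$ and $x^*$, and
$$u^j=h^j+(1-h^j)x,\qquad w^k=1+kmx^* .$$
In particular $u^d=h^d$, and $w$ has infinite order. So it suffices to show that no word $w^{k_1}u^{j_1}\cdots w^{k_r}u^{j_r}$, with $r\geq1$, $k_i\neq0$ and $d\nmid j_i$, is trivial.

Let $P$ be the orthogonal projection of $V$ onto $xV$, and put $c=8/d^2\leq2$. Every $z\in xV$ is a sum of eigenvectors of $h$ whose eigenvalues are primitive $d$-th roots of unity. For $d\nmid j$ this gives
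$$\re\langle(1-h^j)z,z\rangle\geq\bigl(1-\cos(2\pi/d)\bigr)\|z\|^2\geq c\|z\|^2 .$$
Therefore
\begin{equation}\label{eq:pos}
\|P(1-h^j)z\|\geq c\|z\|\quad(z\in xV),\qquad\|xx^*y\|\geq\sigma\|Py\|\quad(y\in V),
\end{equation}
where the second inequality follows from the definition of $\sigma$.

To a vector $f\in V$ we attach $z=xf$ and $y=(1-e)f$. The vectors attached to $w^ku^jf$ are
$$y'=h^jy+(1-h^j)z,\qquad z'=z+km\,xx^*y' .$$
Suppose that $\|y\|\leq\frac c2\|z\|$, $k\neq0$ and $d\nmid j$. Then $\|y'\|\leq3\|z\|$, and $\|Py'\|\geq\frac c2\|z\|$ by \eqref{eq:pos}. Since $m\sigma\geq16/c^2$, we obtain
$$\|z'\|\geq\Bigl(\frac{m\sigma c}{2}-1\Bigr)\|z\|\geq\Bigl(\frac8c-1\Bigr)\|z\|\geq\frac6c\|z\| .$$
Thus $\|y'\|\leq\frac c2\|z'\|$ and $\|z'\|\geq3\|z\|$.

Now choose $f\in eV$ with $xf\neq0$, so that $y=0$. A word as above multiplies $\|xf\|$ by at least $3^r$, and hence it does not fix $f$.
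\end{proof}

To make this effective we need lower bounds for $\sigma$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $g,h\in G$ with $g\notin N_G(H)$, where $H=\langle h\rangle$. Put $C=H\cap gHg^{-1}$ and $d=[H:C]$, and let
$$b=1+\Bigl(\prod_{q\mid d,\ q\text{ prime}}(1-h^{d/q})\Bigr)g\tilde h,\qquad w=b^{-1}(b^*)^mb .$$
Assume that the integer $m$ satisfies one of the following conditions:
\begin{enumerate}
\item $m\geq5^{|G|}$;
\item $d$ is a prime power and $m\geq|G|^3$;
\item $o(h)=p$ is prime, $\langle H,gHg^{-1}\rangle$ is solvable and $m\geq p^2$.
\end{enumerate}
Then $w\in\U(\Z G)$, and
$$\langle h,w\rangle\cong H\star_C(C\times C_\infty),\qquad\langle h,whw^{-1}\rangle\cong H\star_CH .$$
\end{theorem}

\begin{proof}
Write $b=1+x$ with $x=\pi g\tilde h$, where $\pi$ is the product in the statement. The stabiliser in $H$ of the coset $gH$ is $C$, so the module $\C H\cdot g\tilde h$ is isomorphic to $\C[H/C]$. As a polynomial in $h$, the element $\pi$ vanishes at a $d$-th root of unity exactly when that root is not primitive. Hence $x\neq0$ and $\Phi_d(h)x=0$. Clearly $xh=x$. So $x^2=0$, and $b$ and $w$ are units of $\Z G$.

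Conjugation by $b$ sends $h$ to $(1+x)h(1-x)$ and $w$ to $1+mx^*$. Therefore the first isomorphism follows from Proposition~\ref{prop:key} once we find $V$ with $m\sigma\geq n^4$. The second follows from the first, because a cyclically reduced word in $H$ and $wHw^{-1}$ is cyclically reduced in $H\star_C(C\times\langle w\rangle)$. Put $N=|G|/n$.

(1) Take $V=\C G$. In the basis $G$, the matrix of $x^*x$ is integral, positive semidefinite and of rank at most $N$. Since $d$ has at most $\log_2n$ prime divisors, $\|x\|\leq n^2$, so the eigenvalues are at most $n^4$. The product of the non-zero eigenvalues is, up to sign, a coefficient of the characteristic polynomial, so it is at least $1$. Thus $\sigma\geq n^{4-4N}$. As $n^{4/n}\leq3^{4/3}<5$, we have $m\geq n^{4N}$, and $m\sigma\geq n^4$.

(2) Take $V=\C G$ again. Let $q$ be the prime dividing $d$ and put $t=g^{-1}h^{d/q}g$. An element $f\in eV$ is a function on $G$ that is constant on the cosets $H\gamma$, and
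$$\|xf\|^2=n^2\sum_{\gamma\in G}|f(\gamma)-f(t^{-1}\gamma)|^2 .$$
Consider the graph on the $N$ cosets in which $H\gamma$ is joined to $Ht^{-1}\gamma$ for every $\gamma\in G$. The kernel of $x$ on $eV$ consists of the functions that are constant on its components.

Let $f$ be a real eigenvector of $x^*x$ for $\sigma$. It lies in $eV$ and is orthogonal to this kernel, so it sums to zero on each component. Hence a vertex where $|f|$ takes its maximum $M$ is joined, by a path with fewer than $N$ edges, to a vertex where $f$ has the opposite sign. By the Cauchy--Schwarz inequality, $\|xf\|^2\geq n^2M^2/N$. As $\|f\|^2\leq|G|M^2$, we obtain
\begin{equation}\label{eq:gap}
\sigma\geq n^3/|G|^2 .
\end{equation}
So $m\sigma\geq n^3|G|\geq n^4$.

(3) Here $x=(1-h)g\tilde h$. By Lemma~\ref{lem:solv} there is a pair $(W,\xi)$ with $\re\eta_1<0$. Take $V=V_W$. By Lemma~\ref{lem:model}, $V$ is invariant under $h$, $x$ and $x^*$, and $x$ has rank one on $V$, with $\sigma=p^2\|(1-h)\xi\|^2>2p^2$. So $m\sigma\geq p^4$.
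\end{proof}

The amalgam $H\star_CH$ predicted in \cite{JTT} is therefore present for every non-normal cyclic subgroup, although with different generators. One can also keep a given Bovdi unit as one of the generators.

\begin{corollary}
Let $G$ be a finite group, let $o(h)=p$ be prime and $g\notin N_G(H)$. Let $k,k'$ be positive integers with $kk'\equiv1\pmod p$, and put
$$x=(1-e)\bigl(1+h^k+\dots+h^{k(k'-1)}\bigr)g\tilde h,\qquad w=1+|G|^3x^*\in\U(\Z G).$$
Then $u=b_k(g,\tilde h)$ satisfies $\langle u,w\rangle\cong C_p\star C_\infty$ and $\langle u,wuw^{-1}\rangle\cong C_p\star C_p$.
\end{corollary}

\begin{proof}
We have $px\in\Z G$, $xh=x$ and $\Phi_p(h)x=0$. Moreover $(1-h^k)x=x_0$, where $x_0=(1-h)g\tilde h$. Hence $u=(1+x)h^k(1-x)$. On $\C G$, the elements $x$ and $x_0$ have the same kernel and $\|x_0f\|\leq2\|xf\|$. So \eqref{eq:gap} gives $\sigma\geq p^3/(4|G|^2)$ for $x$. Now apply Proposition~\ref{prop:key} with $d=p$ and $m=|G|^3$.
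\end{proof}

A non-central element of prime order can generate a normal subgroup, although not in a nilpotent group. In that situation we exchange the roles of $g$ and $h$.

\begin{proposition}\label{prop:normal}
Let $o(h)=p$ be prime and suppose that $g$ normalises $H$ but does not centralise it. If $m\geq9^p$, then $w=1+m\,(o(g)-\tilde g)h\tilde g$ is a unit and $\langle h,w\rangle\cong C_p\star C_\infty$.
\end{proposition}

\begin{proof}
As $(w-1)^2=0$, the element $w$ is a unit. Write $g^{-1}hg=h^r$, and let $R=\langle r\rangle\leq\F_p^\times$ have order $q>1$. Let $\zeta$ be a primitive $p$-th root of unity. The group $H\rtimes\langle g\rangle$ acts on a space with orthonormal basis $(\epsilon_s)_{s\in R}$ by $h\epsilon_s=\zeta^s\epsilon_s$ and $g\epsilon_s=\epsilon_{rs}$. Put $\xi=q^{-1/2}\sum_s\epsilon_s$ and $z=h\xi-\langle h\xi,\xi\rangle\xi$. Then $\|z\|\leq1$ and
$$w^ky=y+km\,o(g)^2\langle y,\xi\rangle z .$$

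For $p\nmid j$ put $\lambda_j=\langle h^jz,\xi\rangle$. We have $|\lambda_j|\leq1$ and
$$q^2\lambda_j=q\sum_{s\in R}\zeta^{(j+1)s}-\sum_{s,t\in R}\zeta^{js+t}.$$
Suppose that $\lambda_j=0$. An integer polynomial of degree less than $p$ that vanishes at $1$ and $\zeta$ is zero. So every exponent $j+t$ lies in $(j+1)R$, and by counting, $j+R=(j+1)R$. The elements of $R$ sum to zero, so summing both sides gives $qj=0$ in $\F_p$, a contradiction.

Thus $q^2\lambda_j$ is a non-zero algebraic integer. It lies in the fixed field of $\zeta\mapsto\zeta^r$, which has degree $(p-1)/q$. All its conjugates have modulus at most $q^2$, because $\zeta$ was arbitrary. Taking the norm and using $q^2\leq3^q$, we get $|\lambda_j|\geq\mu$, where $\mu=3^{1-p}$. In particular $\|z\|\geq\mu$, and $w$ has infinite order.

Consider a vector $tz+y$ with $\|y\|\leq\mu|t|/2$. Its norm is at least $|t|\,\|z\|/2$. For $k\neq0$ and $p\nmid j$, its image under $w^kh^j$ is $t'z+y'$, where
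$$y'=h^j(tz+y),\qquad t'=km\,o(g)^2\langle y',\xi\rangle .$$
We have $\|y'\|\leq2|t|$ and $|t'|\geq m\mu|t|/2\geq4|t|/\mu$. Hence $\|y'\|\leq\mu|t'|/2$ and $|t'|\geq4|t|$. So every cyclically reduced word in $h$ and $w$ sends $z$ to a vector of norm at least $2\|z\|$.
\end{proof}

Together these results make the theorem of Gon\c{c}alves and Passman explicit in full.

\begin{corollary}
Let $G$ be a finite group, let $h\in G$ have prime order $p$, and let $g\in G$ be any element that does not commute with $h$. Put
$$w=\begin{cases}b^{-1}(b^*)^{|G|^3}b,\ \text{ with }b=b(g,\tilde h),&\text{if }g\notin N_G(\langle h\rangle),\\[2pt] 1+9^p\,(o(g)-\tilde g)h\tilde g,&\text{if }g\in N_G(\langle h\rangle).\end{cases}$$
Then $\langle h,w\rangle\cong C_p\star C_\infty$ and $\langle h,whw^{-1}\rangle\cong C_p\star C_p$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(2) in the first case and Proposition~\ref{prop:normal} in the second.
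\end{proof}

The hypothesis cannot be weakened. By \cite{GP}, if all elements of order $p$ in $G$ are central, then $\U(\Z G)$ contains no copy of $C_p\star C_\infty$, and hence for odd $p$ no copy of $C_p\star C_p$.

\end{document}
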